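\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EO}{\mathit{EO}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\SL}{\mathit{SL}_1}
\newcommand{\BSL}{\mathit{BSL}_1}
\newcommand{\slo}{\mathit{sl}_1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Orientable Bundles for Height $p-1$ Real $E$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $\EO$ be the higher real $K$-theory of height $p-1$. We determine which vector bundles are $\EO$-orientable. A complex vector bundle over a finite complex $X$ is orientable if and only if its $(p-1)$st power sum class vanishes in Totaro's ring $\MU^*(X)\otimes_{\MU^*}\Fp$. Equivalently, it is $p$-locally fiber homotopy equivalent to a bundle pulled back from the Wilson space $Y_{4p-4}$. A sphere bundle over a space with even cells is orientable if and only if its first Wu class and its Rezk logarithm vanish. The second obstruction can be nonzero over a highly connected $(2p-2)$-sparse space, which corrects a statement of Chatham.
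\end{abstract}
\maketitle

\section{Introduction}

A stable oriented sphere bundle over a connected space $X$ is a map $\xi\colon X\to\BSL S$. It is orientable for a ring spectrum $R$ if the unit of $R$ extends over the Thom spectrum $\Th(\xi)$. For real $K$-theory, the orientable vector bundles are exactly the spin bundles \cite{ABS}. We prove the corresponding classification for the higher real $K$-theory $\EO$ of height $p-1$ at an odd prime $p$.

Hovey and Ravenel \cite{HR} asked whether the standard bundle over the Wilson space $Y_{4p-4}=\Omega^\infty\Sigma^{4p-4}BP\langle 2\rangle$ is $\EO$-orientable. Chatham \cite{Cha} gave an affirmative answer, by way of a splitting theorem for spectra whose cells lie in degrees divisible by $2p-2$. For spaces that are sparse in this sense, he concluded that the only obstruction to orienting a vector bundle is the Wu class $q_1\in H^{2p-2}(X;\Fp)$, which is defined by the equation $P^1U=q_1U$ on the Thom class. Bhattacharya and Chatham \cite{BC} later found sufficient conditions at greater heights. On the other hand, Hovey \cite{Hov} observed that for $p>3$ there are nonorientable vector bundles over spaces with $H^{2p-2}=0$. A general criterion must therefore see more than $q_1$.

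The missing information is in complex cobordism. Following Totaro \cite{Tot}, put
\[T^*(X)=\MU^*(X)\otimes_{\MU^*}\Fp .\]
There is a map $T^*(X)\to H^*(X;\Fp)$, which need not be injective. A complex vector bundle $V$ has a class $s_{p-1}(V)\in\MU^{2p-2}(X)$, the sum of the $(p-1)$st powers of its Chern roots. The image of this class in mod $p$ cohomology is $q_1(V)$. Write $E$ for the Morava $E$-theory of height $p-1$.

\begin{thm}\label{main}
Let $V$ be a complex vector bundle of virtual dimension zero over a connected finite complex $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is $\EO$-orientable.
\item[(b)] There is a unital map $\Th(V)\to E$ whose homotopy class is fixed by $C_p$.
\item[(c)] $s_{p-1}(V)$ is zero in $T^{2p-2}(X)$.
\item[(d)] $V$ is $p$-locally fiber homotopy equivalent to a bundle pulled back from $Y_{4p-4}$.
\end{enumerate}
Moreover, $s_{p-1}$ induces an isomorphism
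\[\widetilde K^0(X)/\{\text{$\EO$-orientable bundles}\}\ \cong\ T^{2p-2}(X).\]
\end{thm}

Orientability depends only on the underlying $p$-local sphere bundle, so (d) says that the bundle of Hovey and Ravenel is universal. Condition (b) says that no obstruction occurs beyond the first one. The theorem also covers an oriented real bundle $W$, since $W$ is orientable exactly when $2W=W\otimes\mathbb C$ is.

Sphere bundles have one more invariant. Rezk's logarithm \cite{Rez} is a map of spectra $\log\colon\slo\EO\to\EO$, and it assigns to $\xi$ a class $\log\xi\in\widetilde{\EO}{}^1(X)$. Call a connected space \emph{even} if its $\Z_{(p)}$-homology is free and concentrated in even degrees.

\begin{thm}\label{even}
A sphere bundle $\xi$ over an even space is $\EO$-orientable if and only if $q_1(\xi)=0$ and $\log\xi=0$. The logarithm of a vector bundle is always zero.
\end{thm}

\begin{thm}\label{counter}
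Let $d=2p(p-1)^2$. There is a sphere bundle over $S^d\cup_{\alpha_1}e^{d+2p-2}$ which is not $\EO$-orientable.
\end{thm}

Theorem \ref{counter} shows that the logarithm cannot be dropped. It also contradicts the assertion in \cite[\S5.4]{Cha} that all sphere bundles over sparse $2p$-connective spaces are orientable, from which the orientation over $Y_{4p-4}$ is deduced there. (We refer throughout to the arXiv version of August 2019.) For this reason we use no result of \cite{Cha}. Its orientability results for vector bundles are true, and follow from Theorem \ref{even}.

The idea of attacking orientation problems with the logarithm is due to Ando, Hopkins and Rezk \cite{AHR}. Our main new input is Theorem \ref{hecke}: on $\pi_{2m}E$ with $m\ge p$, the logarithm differs from the identity by a $C_p$-transfer. Thus the logarithm detects every positive odd stem of $\EO$ except the one containing $\alpha_1$. This is special to height $p-1$. We do not treat greater heights, or general sphere bundles over spaces that are not even.

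\subsection*{Background}
Set $n=p-1$ and $k=\mathbb F_{p^n}$. The spectrum $E$ is associated to the Honda formal group of height $n$ over $k$, and $\m\subset E_0$ is the maximal ideal. Let $G\cong C_p\rtimes C_{n^2}$ be a maximal finite group of automorphisms of this formal group with order divisible by $p$. Then $\EO=E^{hG}$. Fix a generator $\gamma$ of $C_p$.

The group $G$ contains the central subgroup $\mu_n\subset\Z_p^\times$, so $H^*(G;\pi_tE)=0$ unless $2n$ divides $t$. We use the calculation of Hopkins and Miller; see \cite[\S2]{Nave} and \cite[\S2.4]{HMS}. In nonnegative degrees the Tate cohomology is
\begin{equation}\label{HM}
\hat H^{\ge0}(G;E_*)=k[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2),
\end{equation}
where $\alpha$, $\beta$, $\Delta$ have bidegrees $(s,t)=(1,2n)$, $(2,2pn)$, $(0,2pn^2)$. The classes $\alpha$ and $\beta$ detect the images of $\alpha_1$ and $\beta_1$. The groups $\pi_j\EO$ vanish for $0<j<2n-1$, and $\alpha_1$ is nonzero in $\pi_{2n-1}\EO$.

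For an $E_\infty$ ring $R$, write $\slo R=\tau_{\ge1}\mathit{gl}_1R$. A sphere bundle is $R$-orientable if and only if $X\to\BSL S\to\BSL R$ is null. The Thom spectrum of a map of spectra $z\to\Sigma\slo S$, with $z$ connected, has an $E_\infty$ map to $R$ if the composite to $\Sigma\slo R$ is null \cite{May,ABGHR}. Since $\slo\EO$ is $p$-local, we may localize spaces and bundles at $p$ whenever convenient.

Finally, write $\underline{\MU}_j=\Omega^\infty\Sigma^j\MU$. Wilson \cite{Wil} proved that each component of $\underline{\MU}_{2j}$ has free integral homology concentrated in even degrees, and that $Y_{4p-4}$ is even.

\subsection*{Results about Orientations}
Condition (b) shows that the answer does not depend on the group: if $C_p\subset H\subset G$, then $E^{hH}$ and $\EO$ orient the same vector bundles over finite complexes. Here are three further consequences.

\begin{cor}
Let $X$ be a finite complex with no $p$-torsion in its homology. A complex vector bundle $V$ over $X$ is $\EO$-orientable if and only if $q_1(V)=0$.
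\end{cor}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $\MU^*(X)$ collapses at $p$, so $T^*(X)=H^*(X;\Fp)$.
\end{proof}

\begin{cor}
An algebraic vector bundle over a smooth complex quasiprojective variety is $\EO$-orientable if its $(p-1)$st power sum class is divisible by $p$ in the Chow ring.
\end{cor}

\begin{proof}
Totaro's refined cycle map $CH^*(X)\to\MU^*(X)\otimes_{\MU^*}\Z$ is a ring map which preserves Chern classes \cite{Tot}.
\end{proof}

\begin{cor}
Let $z$ be a spectrum with cells in positive even dimensions and let $f\colon z\to bu$ be a map. If the Thom spectrum $Mf$ has a unital map to $\EO$, then it has an $E_\infty$ map to $\EO$. This happens exactly when $\pi_{2p-2}(f)$ has image in $p\Z$.
\end{cor}

\begin{proof}
If the image is not in $p\Z$, then $q_1$ is nonzero on some sphere $S^{2n}\to\Omega^\infty z$, so there is no unital map. Suppose that it is in $p\Z$. The $2n$-skeleton of $z$ is $p$-locally a wedge of spheres, and the composite $z\to bu\to\Sigma\slo\EO$ is null on each of them. Its logarithm vanishes because $bu$ is $K(n)$-acyclic. By Theorem \ref{stable} below, the composite is null.
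\end{proof}

\subsection*{Outline}
In Section \ref{sec-cp} we write $1$ as the trace of a function on the formal group with a pole of order at most $n^2$. In Section \ref{sec-log} we use that function to compute the logarithm modulo transfers. Section \ref{sec-even} proves Theorem \ref{even}, and Section \ref{sec-finite} deduces Theorem \ref{main}. Section \ref{sec-counter} proves Theorem \ref{counter} and is independent of the rest.

\section{The $C_p$ action on $E^0(\CP^\infty)$}\label{sec-cp}

Choose a $p$-typical coordinate $x$, so that $E^0(\CP^\infty)=E_0[[x]]$. Let $u\in\pi_2E$ be the restriction of $x$ to $S^2$. Write $\tr=1+\gamma+\cdots+\gamma^{p-1}$.

\begin{lem}\label{action}
We have $\gamma(x)=b_0x+b_1x^p+\cdots\in xE_0[[x^n]]$, where $b_0\equiv1\pmod\m$ and $b_1$ is a unit.
\end{lem}

\begin{proof}
For $\zeta\in\mu_n$ we have $[\zeta](x)=\zeta x$. This operation comes from a self map of the $p$-completion of $\CP^\infty$, so it commutes with $\gamma$. Hence $\gamma(x)\in xE_0[[x^n]]$.

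Modulo $\m$, the series $\gamma(x)$ is an automorphism of order $p$ of a formal group of height $n$. In the endomorphism ring, $(\gamma-1)^n$ is a unit times $p$. So $\gamma-1$ has height one, which gives the statements about $b_0$ and $b_1$.
\end{proof}

In particular, $C_p$ acts on $x^{-j}E_0[[x]]$ for each $j$. The next argument is a variant of Chatham's proof that the $p$-cell complex $X_p$ has $C_p$-free $E$-homology \cite[\S3]{Cha}.

\begin{prop}\label{trace}
There is an element $y\in x^{-n^2}E_0[[x]]$ with $\tr(y)=1$.
\end{prop}

\begin{proof}
Put $w=x^n$ and $Q=w^{-n}E_0[[w]]/wE_0[[w]]$. This is a free $E_0$-module of rank $p$ with a semilinear $C_p$ action, and the action on $Q/\m Q$ is $k$-linear. By Lemma \ref{action},
\[(\gamma-1)w^{-j}\equiv jb_1w^{-j+1}+(\text{higher powers of }w)\pmod\m .\]
Therefore $(\gamma-1)^nw^{-n}=n!\,b_1^n\ne0$ in $Q/\m Q$, so the $p$ elements $\gamma^i(w^{-n})$ form a basis of $Q/\m Q$. By Nakayama's lemma,
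\[Q=\bigoplus_{i=0}^{p-1}\gamma^i(E_0w^{-n}).\]
An invariant element of $Q$ is the trace of its component in $E_0w^{-n}$. Applying this to $1\in Q$ gives $c\in E_0$ such that $v=\tr(cw^{-n})$ lies in $1+wE_0[[w]]$. The series $v$ is an invariant unit, so we may take $y=cw^{-n}/v$.
\end{proof}

\section{The logarithm is the identity on Tate cohomology}\label{sec-log}

For a $K(n)$-local $E_\infty$ ring $R$, the Bousfield--Kuhn functor identifies $L_{K(n)}\slo R$ with $R$. The logarithm is the localization map $\log\colon\slo R\to R$ \cite[\S3]{Rez}. It is functorial in $R$, so for $R=E$ it is a map of spectra with $G$ action. We identify $\pi_t\slo E$ with $\pi_tE$ for $t>0$, and regard $\log$ as an endomorphism of this $G$-module.

\begin{thm}\label{hecke}
If $m\ge p$, there is an additive endomorphism $\tau$ of $\pi_{2m}E$ such that
\[\log=\mathrm{id}+\sum_{i=0}^{p-1}\gamma^i\tau\gamma^{-i}.\]
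Consequently $\log$ induces the identity on $\hat H^*(G;\pi_{2m}E)$.
\end{thm}

We first recall the power operations of Ando \cite{And}; see also \cite[\S1.4]{Rez}. Let $\Lambda=(\Z/p)^n$, with dual group $\Lambda^\vee$. Each $a\in\Lambda$ defines a line bundle on $B\Lambda^\vee$, with Euler class $x(a)$. Let $D$ be the image of $E^0(B\Lambda^\vee)$ in the ring obtained by inverting all $x(a)$ with $a\neq0$. This is Drinfeld's ring of full level $p$ structures \cite{Dri,HKR}. It has the following properties.
\begin{itemize}
\item $D$ is a local domain, finite and free over $E_0$. Its fraction field is Galois over that of $E_0$ with group $GL(\Lambda)$, and $g\,x(a)=x(ga)$.
\item $P(x)=\prod_{a\in\Lambda}(x-x(a))$ is the Weierstrass polynomial of $[p](x)$.
\end{itemize}
The group $G$ also acts on $D$, through its action on $E$.

For a subgroup $A\subset\Lambda$, restrict the total power operation of degree $|A|$ along $\Lambda^\vee\to A^\vee\to\Sigma_{|A|}$ and project to $D$. This gives a natural ring map
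\[\psi_A\colon E^0(X)\to D\otimes_{E_0}E^0(X).\]
We have $g\psi_A=\psi_{gA}$ for $g\in GL(\Lambda)$. Also $\psi_A$ commutes with $G$, since $G$ acts by $E_\infty$ maps. On $S^{2m}$ the total power operation factors through the Thom space of $m$ copies of the complex regular representation. Hence
\begin{equation}\label{euler}
\psi_A(f)\in\prod_{0\ne a\in A}x(a)^m\cdot D\,u^m\qquad\text{for }f\in\pi_{2m}E .
\end{equation}
Rezk's formula \cite[Theorem 1.11]{Rez}, applied to $1+f\in E^0(S^{2m})$, reads
\begin{equation}\label{rezk}
\log(f)=f+\frac1p\sum_{0\ne A\subset\Lambda}\epsilon_A\,\psi_A(f),
\qquad \epsilon_A=(-1)^jp^{(j-1)(j-2)/2}\ \text{ if }|A|=p^j .
\end{equation}
The $\epsilon_A$ are integers. The following lemma takes care of the denominator.

\begin{lem}\label{divisible}
Let $r_a\in D$, for $0\ne a\in\Lambda$, be elements with $g(r_a)=r_{ga}$ for all $g\in GL(\Lambda)$. Then $\sum_{a\ne0}x(a)r_a\in pE_0$.
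\end{lem}

\begin{proof}
The ring $R=E_0[[x]]/([p](x)/x)$ is free of rank $p^n-1$ over $E_0$. It is regular local because $[p](x)/x\equiv p\pmod x$, so it is a normal domain. Fix $a\ne0$. The map $x\mapsto x(a)$ embeds $R$ in $D$, since both rings are domains which are finite extensions of $E_0$.

The stabilizer of $a$ has index $p^n-1$ in $GL(\Lambda)$, so its fixed field is the fraction field of $R$. The element $r_a$ lies in this field and is integral over $R$. Thus $r_a=r(x(a))$ for some polynomial $r\in E_0[x]$. By transitivity, the same polynomial works for every $a\neq0$.

It remains to show that $\sigma_j=\sum_{a\in\Lambda}x(a)^j$ lies in $pE_0$ for $j\ge1$. Modulo $p$, the series $[p](x)$ is a series in $x^p$. By uniqueness of Weierstrass preparation, $P(x)$ is a polynomial in $x^p$ modulo $p$, so $P'\equiv0$. Now use $P'/P=\sum_{j\ge0}\sigma_jx^{-j-1}$ in $E_0[[x^{-1}]]$.
\end{proof}

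\begin{proof}[Proof of Theorem \ref{hecke}]
For $0\ne a\in\Lambda$, define
\[\theta_a=\sum_{A\ni a}\frac{\epsilon_A}{|A|-1}\,\psi_A\colon\ \pi_{2m}E\to D\,u^m .\]
The coefficients lie in $\Z_{(p)}$. The maps $\theta_a$ commute with $\gamma$ and satisfy $g\theta_a=\theta_{ga}$. Formula \eqref{rezk} becomes
\[\log(f)-f=\frac1p\sum_{a\ne0}\theta_a(f).\]
A subgroup containing $a$ contains all $n$ nonzero multiples of $a$, and their Euler classes are divisible by $x(a)$. So \eqref{euler} gives $\theta_a(f)\in x(a)^{nm}Du^m$.

Take $y$ from Proposition \ref{trace} and let $y(a)\in x(a)^{-n^2}D$ be its value at $x(a)$. Put
\[\tau(f)=\frac1p\sum_{a\ne0}y(a)\,\theta_a(f).\]
Since $m\ge p$, we have $nm>n^2$. Therefore $y(a)\theta_a(f)=x(a)r_au^m$ with $r_a\in D$ and $g(r_a)=r_{ga}$. By Lemma \ref{divisible}, $\tau(f)$ lies in $\pi_{2m}E$.

Evaluation at $a$ is induced by a map of spaces $B\Lambda^\vee\to\CP^\infty$, so $\gamma(y(a))=(\gamma y)(a)$. It follows that
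\[\sum_{i=0}^{p-1}\gamma^i\tau\gamma^{-i}(f)=\frac1p\sum_{a\ne0}(\tr y)(a)\,\theta_a(f)=\log(f)-f .\]
An endomorphism of this form factors through an induced $C_p$-module, so it is zero on $\hat H^*(C_p;\pi_{2m}E)$. The restriction from $\hat H^*(G;\pi_{2m}E)$ to this group is injective, because $C_p$ is a Sylow subgroup.
\end{proof}

\section{Orientations over even spaces}\label{sec-even}

We prove a stable form of Theorem \ref{even} which applies to all twists of $\EO$.

\begin{thm}\label{stable}
Let $Z$ be a $p$-local spectrum with cells in positive even dimensions. A map $f\colon Z\to\Sigma\slo\EO$ is null if and only if it is null on the $2n$-skeleton and $\log f\in\EO^1(Z)$ is zero.
\end{thm}

The proof uses an enlargement of the fiber of the logarithm. Let $e=\tau_{\ge1}E$ and let $\mu\colon G_+\wedge e\to e$ be the action map. Define a spectrum $F$ with $G$ action by the fiber sequence
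\[F\longrightarrow\slo E\vee(G_+\wedge e)\xrightarrow{\ (\log,\mu)\ }e .\]

\begin{lem}\label{fiber}
If $j$ is positive and odd, then $\pi_jF^{hG}=0$ unless $j=2n-1$. The map $\pi_{2n-1}F^{hG}\to\pi_{2n-1}(\slo E)^{hG}$ is injective.
\end{lem}

\begin{proof}
The map $\mu$ is surjective on homotopy. So $\pi_*F$ is concentrated in positive even degrees $t$, where there are exact sequences
\[0\to\pi_tF\to\pi_tE\oplus(\Z[G]\otimes\pi_tE)\to\pi_tE\to0 .\]
On Tate cohomology the right-hand map is $\log$. It is an isomorphism for $t\ge2p$ by Theorem \ref{hecke}, and for $0<t<2n$ because both sides vanish. Hence $H^s(G;\pi_tF)=0$ whenever $s>0$ and $t\ne2n$.

By \eqref{HM}, the group $\hat H^s(G;\pi_{2n}E)$ with $s\geq 0$ vanishes unless $s\equiv1\pmod{2n}$. In particular it vanishes for even $s$. So for odd $s>0$ the map
\[H^s(G;\pi_{2n}F)\to H^s(G;\pi_{2n}\slo E)\]
is injective, and its target is zero for $1<s<2n$.

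The homotopy fixed point spectral sequence for $F$ has at most two nonzero groups in each stem, so it converges strongly. The only group in a positive odd stem is $H^1(G;\pi_{2n}F)$. That group injects into the $1$-line of the spectral sequence for $\slo E$, which no differential can hit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The conditions are clearly necessary, so suppose that they hold. The cofibers of $\slo E\to\mathit{gl}_1E$ and $e\to E$ have no homotopy in positive degrees, and neither do their homotopy fixed points. Therefore
\[\tau_{\ge1}\bigl((\slo E)^{hG}\bigr)=\slo\EO,\qquad\tau_{\ge1}(e^{hG})=\tau_{\ge1}\EO,\]
compatibly with the logarithm. The spectrum $\Sigma^{-1}Z$ has cells in positive odd dimensions. Since $\log f=0$, the map $(\Sigma^{-1}f,0)$ lifts to a map $\Sigma^{-1}Z\to F^{hG}$.

By Lemma \ref{fiber}, the lift is null on the cells of dimension less than $2n-1$. So it factors through a map
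\[h\colon\Sigma^{-1}(Z/Z^{(2n-2)})\to F^{hG}.\]
The spectrum $\slo\EO$ is $(2n-2)$-connected, so
\[[Z^{(2n)}/Z^{(2n-2)},\Sigma\slo\EO]\to[Z^{(2n)},\Sigma\slo\EO]\]
is injective. As $f$ is null on $Z^{(2n)}$, the restriction of $h$ to each $(2n-1)$-cell maps to zero in $\pi_{2n-1}\slo\EO$. By Lemma \ref{fiber}, that restriction is zero. The obstructions to extending a nullhomotopy over the remaining cells lie in the groups $\pi_jF^{hG}$ with $j>2n-1$ odd, which vanish. Thus $h$ is null, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Apply Theorem \ref{stable} to $Z=\Sigma^\infty X_{(p)}$. The first nonzero homotopy group of $\Sigma\slo S_{(p)}$ is $\Z/p$, generated by $\alpha_1$ in degree $2n$. Since $P^1$ detects $\alpha_1$, the primary obstruction to trivializing $\xi$ is a unit multiple of $q_1(\xi)$. The group $\Z/p$ injects into the first nonzero homotopy group of $\Sigma\slo\EO$, and $Z$ has only even cells. So the twist of $\EO$ defined by $\xi$ is null on $Z^{(2n)}$ exactly when $q_1(\xi)=0$.

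The logarithm of a complex vector bundle factors through the map of spectra
\[bu\xrightarrow{J}\Sigma\slo S\to\Sigma\slo\EO\xrightarrow{\log}\Sigma\EO .\]
This map is null, because $\EO$ is $K(n)$-local and $bu$ is $K(n)$-acyclic for $n\ge2$. The real case follows because $2$ is invertible.
\end{proof}

\section{Orientations over finite complexes}\label{sec-finite}

We prove Theorem \ref{main} by passing to universal examples whose homology is torsion free and concentrated in even degrees.

\subsection{Characteristic classes in Totaro's ring}
Call a space \emph{flat} if its integral homology is torsion free and concentrated in even degrees. A product of two flat spaces is flat.

\begin{lem}\label{lift}
Let $f\colon X\to Y$ be a map from a finite complex to a flat space. There is a homomorphism $f^T\colon H^*(Y;\Fp)\to T^*(X)$, depending only on the homotopy class of $f$, with the following properties.
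\begin{enumerate}
\item $(gf)^T=f^Tg^*$ for every map $g$ of flat spaces.
\item If $c$ is the reduction of $\tilde c\in\MU^*(Y)$, then $f^T(c)$ is the class of $f^*\tilde c$.
\end{enumerate}
\end{lem}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $\MU_*Y$ collapses. It gives an exhaustive increasing filtration with quotients $H_j(Y)\otimes\MU_*$. So $\MU_*Y$ is a flat $\MU_*$-module, and $\MU_*Y\otimes_{\MU_*}\Fp=H_*(Y;\Fp)$.

By Spanier--Whitehead duality and the K\"unneth isomorphism, $f$ determines an element $[f]\in\MU^*X\otimes_{\MU_*}\MU_*Y$. A class $c\in H^*(Y;\Fp)$ gives an $\MU_*$-linear map $\MU_*Y\to\Fp$. Define $f^T(c)=(1\otimes c)[f]$. Property (1) is naturality of the construction. Property (2) holds because $f^*\tilde c$ is obtained by pairing $[f]$ with $\tilde c$.
\end{proof}

\begin{lem}\label{flat}
The space $\SL E$ is flat.
\end{lem}

\begin{proof}
This space is equivalent to the zero component of $\Omega^\infty E$. A map to it from a connected finite complex $K$ is a class in $\widetilde E^0(K)$. By Landweber exactness, this class is a finite sum $\sum e_iz_i$ with $e_i\in\pi_{2j_i}E$ and $z_i\in\widetilde{\MU}{}^{2j_i}(K)$. So the map factors through a component of $\prod_i\underline{\MU}_{2j_i}$.

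Every homology class is carried by a finite complex. By Wilson's theorem, the odd homology of $\SL E$ therefore vanishes with all coefficients. The universal coefficient theorem then shows that the even integral homology is torsion free.
\end{proof}

\subsection{Invariant Thom classes}
The next proof uses a cannibalistic class, in the manner of Adams's lower bound for $J(X)$ \cite{Ada}.

\begin{prop}\label{necessary}
Let $V$ be a complex vector bundle over a connected finite complex $X$. If $V$ has a $C_p$-invariant Thom class in $E$-cohomology, then $s_n(V)=0$ in $T^{2n}(X)$.
\end{prop}

\begin{proof}
The complex orientation $\bar x=u^{-1}x$ gives multiplicative Thom classes $U_V$. The ratios $\rho(V)=\gamma(U_V)/U_V$ define a map $\rho\colon\BU\to\SL E$ which takes sums to products. By Lemma \ref{action}, the universal line bundle $L$ has
\[\rho(L-1)=\gamma(\bar x)/\bar x=1+b\,\bar x^{\,n}+\cdots,\qquad b=b_1u^n/b_0\in\pi_{2n}E .\]
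The element $b$ is nonzero modulo $\m$, and $\gamma$ acts trivially on $\pi_{2n}E/\m$. So we can choose a $\gamma$-invariant additive map $\lambda\colon\pi_{2n}E\to\Fp$ with $\lambda(b)=1$.

If $\pi$ is torsion free, then $H^j(H\pi;\Fp)=0$ for $0<j<2n$. The homotopy groups of $\tau_{<2n}\slo E$ are torsion free and lie in degrees $2,\dots,2n-2$. So this spectrum has no mod $p$ cohomology in degrees $2n$ and $2n+1$, and
\[H^{2n}(\slo E;\Fp)\cong\operatorname{Hom}(\pi_{2n}E,\Fp).\]
Thus $\lambda$ extends uniquely to a stable class, which is $\gamma$-invariant by uniqueness. Let $c\in H^{2n}(\SL E;\Fp)$ be its image. This class takes products of units to sums. On $\CP^n$ the map $\rho(L-1)$ is the collapse onto $S^{2n}$ followed by $b$, so it pulls $c$ back to $c_1(L)^n$. By the splitting principle, $\rho^*c=q_1$.

Now consider the map
\[\delta\colon\BU\times\SL E\to\SL E,\qquad\delta(V,z)=\rho(V)\,\gamma(z)\,z^{-1}.\]
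Its source and target are flat by Lemma \ref{flat}. Since $c$ is additive and invariant, $\delta^*c=q_1\times1$.

An invariant Thom class for $V$ has the form $zU_V$, with $z\in1+\widetilde E^0(X)$ and $\rho(V)\gamma(z)=z$. So the map $f=(V,z)\colon X\to\BU\times\SL E$ has $\delta f$ null. By Lemma \ref{lift},
\[s_n(V)=f^T(q_1\times1)=f^T(\delta^*c)=(\delta f)^T(c)=0\]
in $T^{2n}(X)$.
\end{proof}

\subsection{Reduction to an even space}
Let $\phi\colon\MU^{2n}(X)\to ku^{2n}(X)\to\widetilde K^0(X)$ be the standard additive map. It sends a generator of $\MU^{2n}(S^{2n})$ to a Bott generator, whose $n$th power sum class is $\pm n!\equiv\mp1\pmod p$. The space $\underline{\MU}_{2n}$ has $H^{2n}(-;\Fp)=\Fp$, detected on its bottom cell. So, after changing the sign of $\phi$ if necessary,
\begin{equation}\label{phi}
q_1(\phi(z))=\bar z,
\end{equation}
where $\bar z$ is the image of $z$ in mod $p$ cohomology.

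\begin{prop}\label{reduce}
Let $V$ be a complex vector bundle over a connected finite complex $X$, with $s_n(V)=0$ in $T^{2n}(X)$. Then $V$ is pulled back from a bundle $W$ with $q_1(W)=0$ over a connected finite complex with only even cells.
\end{prop}

\begin{proof}
By hypothesis $s_n(V)=\sum_ia_iz_i$ in $\MU^{2n}(X)$. Here $z_i\in\MU^{2n+2d_i}(X)$ and $a_i\in\pi_{2d_i}\MU$, and for each $i$ either $d_i>0$ or $a_i=p$. Put
\[Y=\BU\times\prod_i\underline{\MU}_{2n+2d_i}.\]
Let $V_0$ be the universal bundle on the first factor, and let $\iota_i$ be the tautological classes on the others. Define
\[W=V_0-\phi\bigl(s_n(V_0)\bigr)+\phi\Bigl(\sum_ia_i\iota_i\Bigr).\]
By \eqref{phi}, $q_1(W)=0$. The pullback of $W$ along $(V,(z_i))\colon X\to Y$ is $V$. The space $Y$ is simply connected and of finite type, so by Wilson's theorem it has a cell structure with only even cells. The map from $X$ factors through a finite skeleton.
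\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Composing an orientation with $\EO\to E$ shows that (a) implies (b). Proposition \ref{necessary} shows that (b) implies (c). The space $Y_{4p-4}$ is even and has $H^{2n}=0$, so (d) implies (a) by Theorem \ref{even}.

We show that (c) implies (d). By Proposition \ref{reduce}, we may assume that $X$ has only even cells and that $q_1(V)=0$. Let $\ell=BP\langle1\rangle$. The Adams splitting gives
\[\widetilde K^0(X)_{(p)}=\bigoplus_{i=1}^n\ell^{2i}(X).\]
The $i$th summand is filtered with quotients $H^{2m}(X;\Z_{(p)})$, for $m=i,i+n,i+2n,\dots$. Choose an integer $r$ generating $(\Z/p^2)^\times$. The operation $\psi^r$ preserves the summands and acts by $r^m$ on these quotients. By the Adams conjecture \cite{Qui}, bundles in the image of $\psi^r-1$ are $p$-locally fiber homotopically trivial. Adding such a bundle to $V$ does not change $q_1(V)$.

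The map $\psi^r-1$ is invertible on the summands with $i<n$, so we may assume that $V\in\ell^{2n}(X)$. The leading term of $V$ in $H^{2n}(X;\Z_{(p)})$ reduces to $\pm q_1(V)$, so it is divisible by $p$. Since $r^n-1$ is a unit times $p$, we can remove the leading term by adding a bundle in $(\psi^r-1)\ell^{2n}(X)$. Then $V=v_1V'$ with $V'\in\ell^{4n}(X)$. As $X$ has only even cells, $V'$ lifts to $BP\langle2\rangle^{4n}(X)=[X,Y_{4p-4}]$. This proves (d).

Finally, $s_n\colon\widetilde K^0(X)\to T^{2n}(X)$ is additive, and we have identified its kernel. Apply Lemma \ref{lift} and \eqref{phi} to a map $z\colon X\to\underline{\MU}_{2n}$. They show that $s_n(\phi(z))=z$ in $T^{2n}(X)$, so $s_n$ is surjective.
\end{proof}

\section{A nonorientable sphere bundle over a sparse space}\label{sec-counter}

Let $C=S^0\cup_{\alpha_1}e^{2n}$ and $d=2pn^2$. Since $\alpha_1^2=0$, the map $\alpha_1$ extends to $\tilde\alpha\colon\Sigma^{2n-1}C\to S^0$. Put
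\[g=\beta_1^n\,\tilde\alpha\colon\Sigma^{d-1}C\to S^0 .\]
The unit $1+g$ is a map of spaces $S^{d-1}\cup_{\alpha_1}e^{d-1+2n}\to\SL S$. It is the clutching function of a sphere bundle $\xi$ over $S^d\cup_{\alpha_1}e^{d+2n}$. This bundle is $\EO$-orientable if and only if $g$ maps to zero in $\EO^*(C)$.

\begin{proof}[Proof of Theorem \ref{counter}]
Consider the spectral sequence $H^s(G;E^{-t}C)\Rightarrow\EO^{s-t}(C)$. It is a module over the spectral sequence for $\EO$. It vanishes unless $2n$ divides $t$, so its first possible differential is $d_{2n+1}$.

The image of $\tilde\alpha$ has odd degree, so it is represented by a class $a$ on the $1$-line. The restriction of $a$ to the bottom cell is $\alpha$. The image of $g$ is then represented by $\beta^na$, in filtration $2n+1$.

Suppose that $g$ maps to zero. Then $\beta^na=d_{2n+1}(z)$ for some $z\in H^0(G;E^{-d}C)$. Let $z_0\in(\pi_dE)^G$ be the restriction of $z$ to the bottom cell. By naturality, $d_{2n+1}(z_0)=\alpha\beta^n\ne0$. Transfers are permanent cycles, so $z_0$ is nonzero in $\hat H^0(G;\pi_dE)=k\{\Delta\}$. By \eqref{HM}, $\alpha z_0\ne0$.

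But up to sign, $\alpha z_0$ is the image of $z_0$ under the connecting homomorphism of
\[0\to E^{-d}(S^{2n})\to E^{-d}(C)\to E^{-d}(S^0)\to0 .\]
This image is zero, because $z_0$ lifts to the invariant class $z$. That is a contradiction.
\end{proof}

Since $q_1(\xi)=0$, Theorem \ref{even} shows that $\log\xi\ne0$. The example also locates the gap in \cite[\S5.3]{Cha}, where attaching maps are identified by their leading terms in the Atiyah--Hirzebruch spectral sequence. The top cell of $\Th(\xi)=S^0\cup e^d\cup e^{d+2n}$ is attached with leading term $\alpha_1$ on the middle cell. After smashing with $\EO$ the two lower cells split apart, but the attaching map keeps a nonzero term on the bottom cell.

\end{document}
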